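\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bb}{{\rm b}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Betti numbers and randomized computation trees]{Betti numbers of arbitrary
hypersurfaces, and lower bounds for randomized computation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a randomized algebraic computation tree recognizing a hypersurface
$H\subset\C^n$ has height at least $c\log \bb(\C^n\setminus H)-n\log n$, where $\bb$ is
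the sum of the Betti numbers and $c>0$ is an absolute constant.
The number of components of $H$, their degrees and their singularities are arbitrary.
This carries randomized lower bounds over from unions of hyperplanes to all hypersurfaces.
We also obtain a Betti number bound for real trees recognizing curved polyhedra and
arrangements with transversal faces.
\end{abstract}
\maketitle

\section*{Introduction}

A set with complicated topology is hard to recognize.
Ben-Or \cite{BenOr83} proved that an algebraic computation tree for a set
$S\subset\R^n$ has height at least $c\log\bb_0(S)-Cn$.
Yao \cite{Yao} replaced the number of components by the sum of the Borel--Moore Betti
numbers. Versions over algebraically closed fields and for singular homology are given
in \cite{BenOr94} and \cite{GV17}.
This paper is concerned with the problem of whether such bounds remain true when the tree
may toss coins and err with probability $1/3$.

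In full generality they do not: equality of two $n$-element sets can be tested by a
randomized tree of height $O(n)$ \cite{BKL}.
That example has large codimension, and the positive results concern sets defined by
hypersurfaces. Grigoriev, Karpinski, Meyer auf der Heide and Smolensky \cite{GKMS}
proved bounds for randomized decision trees of bounded degree recognizing polyhedra and
unions of hyperplanes. Grigoriev and Karpinski \cite{GK} and Grigoriev \cite{G99a}
extended them to real computation trees. Grigoriev \cite{G99b} treated unions of
hyperplanes over fields of characteristic zero, where only equality tests are available.
All these bounds are expressed through numbers of faces of a \emph{linear} arrangement;
see the survey \cite{Karpinski}. For general sets one can pass to a deterministic tree
\cite{MadH}, but this turns the height $T$ into $O(nT^2)$.

For an irreducible complex hypersurface randomness is of no help, since one of the trees
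must compute a non-zero multiple of its equation. The difficulty lies in the reducible
case. There may be exponentially many components, and each tree may overlook a constant
fraction of them, while the homology comes from the way in which they all meet.
Counting degrees gives only $T=\Omega((\log\bb)/n)$.
Repeating the computation until every component has been noticed may raise the height
to the order of $T^2$. For sets with $\log\bb$ of order $n^2$, neither argument gives a
superlinear bound.

We solve the problem for all complex hypersurfaces, up to an additive term $n\log n$.
Namely, we show that
$$T\ge c\log\bb(\C^n\setminus H)-n\log n.$$
The proof replaces Betti numbers by the degree of a space of logarithmic derivatives.
This invariant can be bounded for the \emph{factors} of a polynomial of small complexity,
although the factors are not known to have small complexity themselves. It also
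satisfies an approximate form of Shearer's inequality \cite{CGFS}, which allows us to
restore the overlooked components at the price of a constant factor.

Over the reals we consider polyhedra and arrangements with curved transversal faces, at
most $r$ of which meet at a point. We prove that $\log\bb(S)=O(T\log(2r)+n)$.
For smooth hypersurfaces and domains this is Yao's bound for randomized trees.

Two losses remain. Because of the additive term, the complex bound does not recover the
$\Omega(n\log n)$ bound of \cite{G99b} for element distinctness.
The real bound requires transversality and contains the factor $\log(2r)$.

\subsection*{Notations}
We fix a field of coefficients, write $\bb_i(X)$ for the dimension of the $i$-th singular
homology group of $X$, and put $\bb(X):=\sum_i\bb_i(X)$.
In numerical estimates logarithms are to the base $2$; logarithms which are
differentiated are natural. Expectation is denoted by $\E$.
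The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Main result}\label{sec:main}

\begin{definition}
A \emph{circuit of size $t\ge1$} is a sequence of polynomials $z_1,\ldots,z_t$ in
$x_1,\ldots,x_n$ in which every $z_i$ is the sum, difference or product of two
\emph{operands}. An operand is a constant, a variable, or some $z_l$ with $l<i$.
The \emph{complexity} of a polynomial $f$ is the least size of a circuit with $z_t=f$.
\end{definition}

A polynomial of complexity $t$ has degree at most $2^t$.

\begin{definition}
A \emph{computation tree} over $\C$ or $\R$ is a finite rooted tree with leaves labelled
Yes or No. An inner vertex either performs an arithmetic operation or tests an operand.
The operands are constants, variables, and results obtained earlier on the path.
A test has the outcomes $=0$, $\ne0$ over $\C$, and $<0$, $=0$, $>0$ over $\R$.
The \emph{height} is the largest number of inner vertices on a path.

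A \emph{randomized tree of height $T\ge1$} is a probability distribution on a finite set
of trees of height at most $T$. It \emph{recognizes} a set $S$ if, for every input $x$,
it decides whether $x\in S$ correctly with probability at least $2/3$.
\end{definition}

Divisions can be simulated by keeping numerators and denominators, which multiplies the
height by a constant.

The \emph{polynomial of a path} is the product of those polynomials tested along the
path which are not identically zero. It is non-zero and has complexity at most $T$.
Over $\C$, each tree $\tau$ has a \emph{generic path}, on which the outcome $=0$ is taken
only for identically zero polynomials. Let $f_\tau$ be its polynomial.
An input $x$ follows the generic path if and only if $f_\tau(x)\ne0$.

The next observation is standard, cf. \cite{BKL,G99b}.

\begin{lemma}\label{le:generic}
Let a randomized tree over $\C$ recognize a hypersurface $H$, and let $h$ be an
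irreducible polynomial defining a component of $H$. Then $h$ divides $f_\tau$ with
probability at least $1/3$.
\end{lemma}

\begin{proof}
Choose a point $x\notin H$ at which no $f_\tau$ vanishes. Choose a point $x'$ with
$h(x')=0$ at which only the $f_\tau$ divisible by $h$ vanish.
If $h$ does not divide $f_\tau$, then both points follow the generic path of $\tau$, so
$\tau$ errs at one of them. This has probability at most $2/3$.
\end{proof}

\begin{theorem}\label{th:main}
Let $H\subset\C^n$ be an algebraic hypersurface recognized by a randomized tree of height
$T$. Then for every $1\le k\le n$,
$$T\ge c\,\log\Big(\sum_{i\le k}\bb_i(\C^n\setminus H)\Big)-k\log k,$$
where $c=1/576$. In particular, $T\ge c\log\bb(\C^n\setminus H)-n\log n$.
\end{theorem}

The proof proceeds as follows. In Section~\ref{sec:spaces} we attach a space $L_A$ of
rational functions to every set $A$ of components of $H$, and establish three properties
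of its degree. The degree bounds the Betti numbers when $A$ contains all the components.
It is small when the members of $A$ divide a polynomial of small complexity.
Its logarithm is submodular in $A$ up to an additive error.
In Section~\ref{sec:cover} we show that a function with the last property is not much
larger on the whole set than on a random subset covering each element with probability
$1/3$. These facts are combined with Lemma~\ref{le:generic} in Section~\ref{sec:proof}.

\begin{example}
The complement of $H=\{\prod_i(x_i^{2^d}-1)=0\}$ has total Betti number $(2^d+1)^n$, and
$H$ is recognized by a deterministic tree of height $n(d+2)$.
So the theorem is sharp up to a constant factor once $d/\log(2n)$ is large.
\end{example}

\begin{example}
The theorem fails in higher codimension. Let
$S=\{x_1^{2^n}=\cdots=x_n^{2^n}=1\}$, so that $\bb(\C^n\setminus S)=2^{n^2}+1$.
Choose $J\subset\{1,\ldots,n\}$ uniformly and test whether
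$(\prod_{i\in J}x_i)^{2^n}=1$. Points of $S$ always pass. If $x_i^{2^n}\ne1$, then the test
cannot be passed for two sets differing only in $i$. Two repetitions therefore recognize
$S$ with height $O(n)$.
\end{example}

\begin{remark}
We do not know whether $k\log k$ can be replaced by $O(k)$ in Theorem~\ref{th:main}.
\end{remark}

\section{Geometric background}

Here we collect the known results on which the proofs rely.
The degree of a reducible algebraic set means the sum of the degrees of its irreducible
components.

\begin{theorem}[B\'ezout inequality, \cite{Heintz}]\label{th:bezout}
For complex affine algebraic sets, $\deg(V\times W)=\deg V\deg W$. If $V$ and $W$ lie in
the same space, then $\deg(V\cap W)\le\deg V\deg W$.
\end{theorem}

\begin{theorem}[Zariski--Lefschetz theorem, \cite{HL}]\label{th:lefschetz}
Let $U$ be the complement of a hypersurface in $\C^n$, and let $P$ be a generic affine
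subspace of dimension $k\ge1$. Then the pair $(U,U\cap P)$ is $k$-connected.
In particular, $\bb_i(U)\le\bb_i(U\cap P)$ for $i\le k$.
\end{theorem}

\begin{theorem}[Reverse Khovanskii--Teissier inequality, \cite{LX}; \cite{JL}, Th.~1.1]
\label{th:rkt}
For nef divisors $D_0,D_1,D_2$ on a projective variety of dimension $k$, and
$0\le j\le k$,
$$(D_0^k)\,(D_1^j\cdot D_2^{k-j})\le\binom kj\,
(D_1^j\cdot D_0^{k-j})\,(D_0^j\cdot D_2^{k-j}).$$
\end{theorem}

\begin{theorem}[Baur--Strassen, \cite{BS}]\label{th:bs}
If $f$ has complexity $t$, then $f$ and all its first partial derivatives occur in one
circuit of size $O(t+n)$.
\end{theorem}

We also need the degree of a space of rational functions; see \cite{KK} for the general
theory.

\begin{definition}
A finite-dimensional subspace $L\subset\C(u_1,\ldots,u_k)$ is \emph{admissible} if it
contains $1,u_1,\ldots,u_k$. If $1,g_1,\ldots,g_N$ span $L$, let $Y_L\subset\C^N$ be the
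Zariski closure of the image of $(g_1,\ldots,g_N)$. Put $\deg L:=\deg Y_L$.
\end{definition}

Up to an affine isomorphism, $Y_L$ does not depend on the spanning set.
Given finitely many admissible spaces, choose a smooth projective birational model $X$ of
$\C^k$ on which all the maps $(1:g_1:\cdots:g_N)$ are morphisms. Let $D_L$ be the divisor
on $X$ whose coefficient along a prime divisor is the largest order of pole of a function
from $L$. It is the pull-back of the hyperplane at infinity, so it is effective and nef.
Since $X$ is mapped birationally onto its image, $\deg L=(D_L^k)$.
From the definition,
\begin{equation}\label{eq:divisors}
D_L\le D_{L+L'}\le D_L+D_{L'}.
\end{equation}
An effective divisor has non-negative intersection with nef divisors. Hence an
intersection number of nef divisors does not decrease when one of them is replaced by a
larger nef divisor.

\begin{lemma}\label{le:growth}
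Let $L,L'$ be admissible, let $g'_1,\ldots,g'_N\in L'$, and let $d$ be a positive
integer. Suppose that for each $g\in L$ there is a constant $C$ such that
$|g|\le C\max_i|g'_i|^d$ on a non-empty Zariski open set.
Then $\deg L\le d^k\deg L'$.
\end{lemma}

\begin{proof}
Restrict the inequality to a small punctured disc transversal to a prime divisor of $X$
at a general point. Comparing orders of poles gives $D_L\le dD_{L'}$.
\end{proof}

\section{Spaces of logarithmic derivatives}\label{sec:spaces}

In this section $P\subset\C^n$ is an affine subspace of dimension $k\ge1$, with affine
coordinates $u_1,\ldots,u_k$ and partial derivatives $\partial_1,\ldots,\partial_k$.
We fix a finite family $\{h_i\}_{i\in I}$ of non-zero polynomials on $P$.

\begin{definition}
For $A\subset I$, let $L_A$ be the admissible space spanned by $1,u_1,\ldots,u_k$ and the
functions $\partial_jh_i/h_i$ with $i\in A$, $1\le j\le k$.
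\end{definition}

\subsection{Betti numbers}

The link between gradient maps and the topology of hypersurface complements is well
known \cite{DP}. A crude form of it suffices here.

\begin{lemma}\label{le:betti}
Let $F=\prod_{i\in I}h_i$ and $U=\{F\ne0\}\subset P$. Then $\bb(U)\le(\deg L_I)^2$.
\end{lemma}

\begin{proof}
The components of $g:=(\partial_1F/F,\ldots,\partial_kF/F)$ belong to $L_I$.
For $a\in\C^k$ the function
$$\varphi(u):=|u-a|^2-\log|F(u)|^2$$
is proper and bounded below on $U$. Its real gradient is $2(u-a-\overline{g(u)})$.
Choose $a$ to be a regular value of $u\mapsto u-\overline{g(u)}$. Then $\varphi$ is a
Morse function, and $\bb(U)$ is at most the number of its critical points.

Let $g^*$, $U^*$ and $Y^*$ be obtained from $g$, $U$ and $Y:=Y_{L_I}$ by conjugating
coefficients. The system
$$u-a=g^*(w),\qquad w-\bar a=g(u),\qquad (u,w)\in U\times U^*,$$
is the complexification of the equation for critical points. So every critical point $u$
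gives a non-degenerate solution $(u,\bar u)$.
The space $U\times U^*$ is an open subset of $Y\times Y^*$, on which the system consists
of affine linear equations. By Theorem~\ref{th:bezout} it has at most $(\deg Y)^2$
isolated solutions.
\end{proof}

\subsection{Factors of a circuit}

As in Strassen's degree bound \cite{Strassen}, we consider the graph of the whole
computation. The factors of the output do not appear among its coordinates. They are
controlled instead through the distance to the zero set of the output.

\begin{lemma}\label{le:circuit}
Let $f\ne0$ be the restriction to $P$ of a polynomial of complexity at most $t$.
If $h_i$ divides $f$ for all $i\in A$, then
$$\deg L_A\le2^{t+1}(t+1)^k.$$
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_t=f$ be a circuit restricted to $P$. Let $L'$ be spanned by
$$1,\ u_1,\ldots,u_k,\ z_1,\ldots,z_t,\ 1/f.$$
The variety $Y_{L'}\subset\C^{k+t+1}$ is given by $t+1$ equations of degree at most $2$.
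Hence $\deg L'\le2^{t+1}$. Note that all operands of the circuit belong to $L'$.

Fix a point $u$ with $f(u)\ne0$. Let $R=R(u)$ be the largest modulus at $u$ of $1$, $1/f$,
and the operands. Let $\Gamma\ge1$ bound the moduli of the constants $\partial_jx_l$,
where $x_1,\ldots,x_n$ are regarded as affine functions on $P$. Put
$$\delta:=\Gamma^{-1}(3R)^{-t-1}.$$
Let $u'=u+se_j$, where $e_j$ is a coordinate vector, $s\in\C$ and $|s|\le\delta$. We claim
that
\begin{equation}\label{eq:error}
|z_i(u')-z_i(u)|\le\Gamma\delta(3R)^i,\qquad 1\le i\le t.
\end{equation}
Indeed, by induction both operands of $z_i$ change by at most
$\theta:=\Gamma\delta(3R)^{i-1}\le1$. Their sum or difference then changes by at most
$2\theta$, and their product by at most $2R\theta+\theta^2$. Both quantities are at most
$3R\theta$.

For $i=t$, (\ref{eq:error}) gives $|f(u')-f(u)|\le1/(3R)<|f(u)|$. Therefore, for $i\in A$,
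the univariate polynomial $s\mapsto h_i(u+se_j)$ has no roots with $|s|\le\delta$.
Its logarithmic derivative at $0$ is minus the sum of the reciprocals of its roots, so
$$\left|\frac{\partial_jh_i(u)}{h_i(u)}\right|\le\frac{\deg h_i}{\delta}
=3^{t+1}\,\Gamma\,(\deg h_i)\,R(u)^{t+1}.$$
The remaining generators of $L_A$ lie in $L'$. Thus Lemma~\ref{le:growth} applies with
$d=t+1$.
\end{proof}

\subsection{Approximate submodularity}

The following inequality is an algebraic counterpart of the estimates for volumes of
Minkowski sums in \cite{BM,FMZ}. As in \cite{FMZ}, it is derived from a
B\'ezout-type inequality for mixed terms.

\begin{lemma}\label{le:submodular}
For all $A,B\subset I$,
$$\deg L_{A\cup B}\,\deg L_{A\cap B}\le4^k\deg L_A\,\deg L_B.$$
\end{lemma}

\begin{proof}
Let $D_0,D_1,D_2$ be the divisors of $L_{A\cap B},L_A,L_B$ respectively.
Since $L_{A\cup B}=L_A+L_B$, (\ref{eq:divisors}) gives
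$\deg L_{A\cup B}\le((D_1+D_2)^k)$. It also gives $D_0\le D_1$ and $D_0\le D_2$.
By Theorem~\ref{th:rkt},
\begin{align*}
(D_0^k)\,((D_1+D_2)^k)
&\le\sum_{j=0}^k\binom kj^2(D_1^j\cdot D_0^{k-j})\,(D_0^j\cdot D_2^{k-j})\\
&\le\binom{2k}k(D_1^k)\,(D_2^k)\le4^k(D_1^k)\,(D_2^k).\qedhere
\end{align*}
\end{proof}

\section{Coverings by random sets}\label{sec:cover}

Shearer's inequality can be proved by repeatedly replacing two sets with their union and
their intersection (see \cite{BB}). In our situation each replacement creates an error,
so the replacements have to be arranged economically.

\begin{proposition}\label{prop:cover}
Let $I$ be a non-empty finite set and let $\Delta\ge0$. Let $v$ be a non-negative function
on the subsets of $I$ such that
\begin{equation}\label{eq:sub}
v(A\cup B)+v(A\cap B)\le v(A)+v(B)+\Delta\quad\text{for all }A,B\subset I.
\end{equation}
Suppose that a random set $A\subset I$ contains each element with probability at least
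$1/3$, and that $\E\,v(A)\le M$. Then
$$v(I)\le28M+\big(28+8\log\log(2|I|)\big)\Delta.$$
\end{proposition}

For $\eta>0$, call a random subset of $I$ an \emph{$\eta$-cover} if it omits each element
with probability at most $\eta$. Let $\sigma(\eta)$ be the infimum of $\E\,v(A)$ over all
$\eta$-covers $A$. The union of two independent $\eta$-covers is an $\eta^2$-cover, but it
may cost twice as much. The next lemma achieves nearly the same gain with a factor close
to $1$.

\begin{lemma}\label{le:step}
For every positive integer $K$,
$$\sigma(K\eta^2)\le(1+1/K)\,\sigma(\eta)+\Delta.$$
\end{lemma}

\begin{proof}
Let $A_0,\ldots,A_K$ be independent copies of an $\eta$-cover. Put
$$B_j:=A_0\cap\cdots\cap A_j\quad(0\le j\le K),\qquad
C_j:=B_{j-1}\cup A_j\quad(1\le j\le K).$$
By (\ref{eq:sub}), $v(C_j)+v(B_j)\le v(B_{j-1})+v(A_j)+\Delta$. Summing over $j$ and
discarding $v(B_K)\ge0$, we get
$$\sum_{j=1}^Kv(C_j)\le\sum_{j=0}^Kv(A_j)+K\Delta.$$
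Hence $\E\,v(C_j)\le(1+1/K)\E\,v(A_0)+\Delta$ for some $j$. The sets $B_{j-1}$ and $A_j$
are independent, so $C_j$ omits a given element with probability at most
$j\eta\cdot\eta\le K\eta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For $s\ge0$ put
$$\eta_s:=2^{-4(3/2)^s},\qquad K_s:=\lfloor\eta_s^{-1/2}\rfloor.$$
Since $(2/3)^7<1/16=\eta_0$, the union of seven independent copies of $A$ is an
$\eta_0$-cover. So $\sigma(\eta_0)\le7M+6\Delta$ by (\ref{eq:sub}).

We have $K_s\eta_s^2\le\eta_{s+1}$. Also $K_s\ge2^{s+2}$, because $2(3/2)^s\ge s+2$.
Lemma~\ref{le:step} gives
$$\sigma(\eta_{s+1})\le(1+2^{-s-2})\,\sigma(\eta_s)+\Delta.$$
As $\prod_{s\ge0}(1+2^{-s-2})<2$, it follows that
$$\sigma(\eta_s)\le2\big(7M+(6+s)\Delta\big).$$

Take $s=\lceil2\log\log(2|I|)\rceil$. Then $(3/2)^s\ge\log(2|I|)$, and so
$\eta_s\le1/(2|I|)$. Thus any $\eta_s$-cover equals $I$ with probability at least $1/2$.
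Hence $v(I)\le2\sigma(\eta_s)\le28M+(24+4s)\Delta$, which implies the claim.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We prove a statement about polynomials. By Lemma~\ref{le:generic} it applies to
$f=f_\tau$, and therefore contains Theorem~\ref{th:main}.

\begin{theorem}\label{th:poly}
Let $\{h_i\}_{i\in I}$ be a non-empty finite family of pairwise non-proportional
irreducible polynomials on $\C^n$, and let $H=\{\prod_ih_i=0\}$. Let $f$ be a random
polynomial taking finitely many values, all non-zero and of complexity at most $T$.
If each $h_i$ divides $f$ with probability at least $1/3$, then for $1\le k\le n$,
$$\log\Big(\sum_{i\le k}\bb_i(\C^n\setminus H)\Big)\le576\,(T+k\log k).$$
\end{theorem}

\begin{proof}
Let $A$ be the random set of those $i$ for which $h_i$ divides $f$. Then
$|A|\le\deg f\le2^T$ and $\E|A|\ge|I|/3$. Hence $|I|\le3\cdot2^T$, and
\begin{equation}\label{eq:size}
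\log\log(2|I|)\le\log(T+3)\le2\lambda,\quad\text{where }\lambda:=\log(T+1)\ge1.
\end{equation}

Choose a $k$-dimensional affine subspace $P$ as in Theorem~\ref{th:lefschetz}, on which no
$h_i$ and no value of $f$ vanishes identically. Define the spaces $L_B$, $B\subset I$, by
means of the restrictions of the $h_i$ to $P$, and put $v(B):=\log\deg L_B\ge0$.

By Lemma~\ref{le:submodular}, $v$ satisfies (\ref{eq:sub}) with $\Delta=2k$.
By Lemma~\ref{le:circuit}, $v(A)\le T+1+k\lambda$.
Proposition~\ref{prop:cover} and (\ref{eq:size}) now give
$$v(I)\le28(T+1+k\lambda)+2k(28+16\lambda)\le28(T+1)+116\,k\lambda.$$
Since $\log y\le y$ for $y>0$,
$$k\lambda=k\log k+k\log\frac{T+1}k\le k\log k+T+1.$$
Therefore $v(I)\le144(T+1)+116\,k\log k\le288(T+k\log k)$.
Finally, by Theorem~\ref{th:lefschetz} and Lemma~\ref{le:betti},
\[
\log\Big(\sum_{i\le k}\bb_i(\C^n\setminus H)\Big)\le\log\bb(P\setminus H)\le2v(I).\qedhere
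\]
\end{proof}

\section{Lower bounds in terms of real sets}

\subsection{Complex trees and real chambers}

When the equation of $H$ is real, it is enough to count connected components.

\begin{corollary}\label{cor:real}
Let $F\in\R[x_1,\ldots,x_n]$ be non-constant, and let $N$ be the number of connected
components of $\{F\ne0\}\subset\R^n$. A randomized tree over $\C$ recognizing
$\{F=0\}\subset\C^n$ has height at least $c\log N-n\log n$.
\end{corollary}

\begin{proof}
The set $U=\{F\ne0\}\subset\C^n$ is an affine variety defined over $\R$.
By the Smith--Thom inequality \cite{Thom}, the total Betti number of its real part with
coefficients in ${\mathbb Z}/2$ does not exceed that of $U$.
Apply Theorem~\ref{th:main} with these coefficients.
\end{proof}

\begin{example}
The subset product problem asks whether $\prod_{i\in J}x_i=2$ for some non-empty
$J\subset\{1,\ldots,n\}$. On the positive orthant, logarithms turn these hypersurfaces
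into the knapsack arrangement, which has $2^{\Omega(n^2)}$ strict sign vectors \cite{DL}.
So every randomized tree over $\C$ for this problem has height $\Omega(n^2)$.
\end{example}

\subsection{Real trees}

Let $h_1,\ldots,h_m\in\R[x_1,\ldots,x_n]$, and let $S\subset\R^n$ be non-empty and of one
of the two forms
$$\{h_1\ge0,\ldots,h_m\ge0\}\quad\text{(a \emph{curved polyhedron})},$$
$$\{h_1\cdots h_m=0\}\quad\text{(a \emph{curved arrangement})}.$$
For $r\ge1$, call $S$ \emph{$r$-simple} if at each point of $S$ at most $r$ of the $h_i$
vanish, and their gradients there are linearly independent. One can always take $r\le n$.

\begin{theorem}\label{th:real}
If a randomized tree of height $T$ over $\R$ recognizes an $r$-simple set $S$, then
$$\log\bb(S)=O\big(T\log(2r)+n\big).$$
\end{theorem}

With sign tests there is no single generic path, and the polynomial of a path need not be
divisible by the equations of the nearby faces. Divisibility is replaced by a condition
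on leading monomials. This device, together with the use of Hessians and of
Theorem~\ref{th:bs}, is taken from the linear case \cite{GKMS,GK,G99a}. We apply it along
curved strata, at the critical points of a Morse function.

Stratify $S$ by the manifolds $Z_J$, consisting of the points of $S$ at which exactly the
$h_i$ with $i\in J$ vanish. Cover each $Z_J$ by countably many real analytic charts
$(u,y)$ of $\R^n$, where $y=(h_i)_{i\in J}$, the set $\{y=0\}$ lies in $Z_J$, and $u$
ranges over a connected open set. Write $j=|J|$ and $y=(y_1,\ldots,y_j)$.

\begin{definition}
In such a chart expand a non-zero polynomial as $f=\sum_\alpha c_\alpha(u)y^\alpha$.
Order the exponents by total degree, and lexicographically within each degree.
Let $\alpha(f)$ be the least exponent with $c_\alpha\not\equiv0$.
We call $f$ \emph{full} in the chart if all entries of $\alpha(f)$ are positive.
\end{definition}

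Clearly $\alpha(fg)=\alpha(f)+\alpha(g)$. Given finitely many polynomials, put
$w_i=B^{j+1}+B^{j-i}$ for a large integer $B$. Then for each of them, with
$\alpha=\alpha(f)$, every larger exponent $\beta$ satisfies
$\langle w,\beta\rangle>\langle w,\alpha\rangle$. Hence, as $s\searrow0$,
\begin{equation}\label{eq:leading}
s^{-\langle w,\alpha\rangle}f(u,\theta_1s^{w_1},\ldots,\theta_js^{w_j})
\longrightarrow c_\alpha(u)\,\theta^\alpha.
\end{equation}

\begin{lemma}\label{le:full}
Let $K=\lceil2\log(2r)\rceil$. For each chart, with probability at least $1/2$, one can
choose a path in each of $K$ independently drawn trees so that the product of the
polynomials of these paths is full.
\end{lemma}

\begin{proof}
Apply (\ref{eq:leading}) to all the non-zero polynomials tested in all the trees.
Fix $u$ at which none of their leading coefficients vanishes, and take $s$ small.
Let $q$ be the point corresponding to $\theta=(1,\ldots,1)$. Let $q_i$ be obtained by
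changing $\theta_i$ to $-1$ if $S$ is a polyhedron, and to $0$ if $S$ is an arrangement.
Exactly one of $q$, $q_i$ belongs to $S$.

Let $g_\tau$ be the polynomial of the path followed by $q$ in $\tau$. If
$\alpha_i(g_\tau)=0$, then $\alpha_i$ vanishes for each non-zero polynomial tested on this
path. By (\ref{eq:leading}), each such polynomial has the same sign at $q$ and at $q_i$,
so $\tau$ errs at one of these points. Thus $\alpha_i(g_\tau)=0$ with probability at most
$2/3$. The product for $K$ independent trees fails to be full with probability at most
$r(2/3)^K\le1/2$.
\end{proof}

For $a\in\R^n$ put $\rho(x):=\frac12\sum_l(x_l-a_l)^2$. A point $p\in Z_J$ is
\emph{critical} if it is critical for $\rho|_{Z_J}$. This means that $a=\nu_J(p,\mu)$ for
some $\mu\in\R^J$, where
$$\nu_J:\>Z_J\times\R^J\to\R^n,\qquad \nu_J(p,\mu):=p-\sum_{i\in J}\mu_i\nabla h_i(p).$$
The map $\nu_J$ is smooth and its domain has dimension $n$, so it takes null sets to null
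sets. Together with Sard's theorem this shows that, for almost all $a$, each critical
point is non-degenerate on its stratum and has all $\mu_i\ne0$.
The set of critical points is then semialgebraic and discrete in each stratum, hence
finite. Denote their number by $N$.

\begin{lemma}\label{le:morse}
For almost all $a$, $\bb(S)\le N$.
\end{lemma}

\begin{proof}
The function $\rho$ is proper and bounded below on $S$. By stratified Morse theory
\cite{GM}, the Morse data at a critical point are the product of a cell and the normal
Morse data. It is enough to check that the latter have homology of rank at most one.
They form a cone relative to its section $\sum\mu_iy_i=-\eps$.
For the orthant this section is empty or convex.
For $\{y_1\cdots y_j=0\}$ it is empty if $j=1$, and is homotopy equivalent to the boundary
of a $(j-1)$-simplex if $j>1$.
\end{proof}

\begin{lemma}\label{le:count}
Let $f\ne0$ be a real polynomial of complexity at most $t$. For almost all $a$, at most
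$2^{O(t+n)}$ critical points lie in a chart of their stratum in which $f$ is full.
\end{lemma}

\begin{proof}
Consider a chart in which $f$ is full. Let $\alpha=\alpha(f)$, and let $f_0(u,y)$ be the
part of $f$ of total degree $|\alpha|$ in $y$. Call $(u,\mu)$ \emph{good} if the system
$$\partial_\eta f_0(u,\eta)/f_0(u,\eta)=\mu,\qquad f_0(u,\eta)\ne0,$$
has a non-degenerate solution $\eta\in\C^j$. (For $j=0$ this just means $f(u)\ne0$.)
The good pairs form an open set.

Suppose that $c_\alpha(u)\ne0$. The convergence (\ref{eq:leading}) holds also for the
polynomial $f_0(u,\cdot)$, coefficientwise. The Hessian of $\log\theta^\alpha$ is diagonal
with the non-zero entries $-\alpha_i/\theta_i^2$. Hence the Hessian of
$\log f_0(u,\cdot)$ is not identically degenerate, and its gradient map is dominant.
So $(u,\mu)$ is good for all $\mu$ outside a proper algebraic subset.
By Fubini's theorem, the real pairs which are not good form a null set.
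There are countably many charts, so we may assume that $a$ avoids the images of all these
null sets under the maps $\nu_J$.

Now let $p=(u_0,0)$ be a critical point in the chart, with multiplier $\mu$. Then
$\partial_u\rho(p)=0$, $\partial_y\rho(p)=\mu$, and $(u_0,\mu)$ is good, say with solution
$\eta_0$. Complexify the chart near $p$, and consider the system
\begin{equation}\label{eq:barrier}
x-a=\eps\,\nabla f(x)/f(x),\qquad f(x)\ne0,\qquad x\in\C^n,
\end{equation}
that is, $d\rho=\eps\,df/f$. Substitute $y=\eps\eta$, and write
$f(u,\eps\eta)=\eps^{|\alpha|}\tilde f(u,\eta,\eps)$. Here $\tilde f$ is holomorphic and
$\tilde f(u,\eta,0)=f_0(u,\eta)$. For $\eps\ne0$ the system becomes
$$(\partial_u\rho)(u,\eps\eta)=\eps\,\partial_u\tilde f/\tilde f,\qquad
(\partial_y\rho)(u,\eps\eta)=\partial_\eta\tilde f/\tilde f.$$
At $\eps=0$ these equations have the solution $(u_0,\eta_0)$. Their Jacobian there is block
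triangular, and its diagonal blocks are, up to sign, the Hessians of $\rho|_{Z_J}$ and of
$\log f_0(u_0,\cdot)$. Both are invertible. By the implicit function theorem, for all
small $\eps\ne0$ the system (\ref{eq:barrier}) has an isolated solution, which tends to
$p$ as $\eps\to0$.

For one sufficiently small $\eps\ne0$, different critical points thus give different
isolated solutions of (\ref{eq:barrier}). Introduce a variable for $1/f$ and one for each
member of the circuit from Theorem~\ref{th:bs}. Then (\ref{eq:barrier}) turns into
$O(t+n)$ equations of degree at most $2$, and Theorem~\ref{th:bezout} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let $K$ be as in Lemma~\ref{le:full}. There are finitely many products of $K$ polynomials
of paths, and each has complexity at most $2KT$. Choose $a$ satisfying
Lemma~\ref{le:morse}, and Lemma~\ref{le:count} for all these products.
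Assign to each critical point a chart of its stratum containing it.

By Lemma~\ref{le:full} and averaging, there is a fixed $K$-tuple of trees which provides a
full product for at least $N/2$ critical points. These trees contain at most $3^{KT}$
tuples of paths. By Lemma~\ref{le:count}, each tuple serves at most $2^{O(KT+n)}$ critical
points. Hence
\[
\bb(S)\le N\le2\cdot3^{KT}\,2^{O(KT+n)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P. Balister, B. Bollob\'as, Projections, entropy and sumsets,
\emph{Combinatorica} 32 (2012), 125--141.

\bibitem{BS} W. Baur, V. Strassen, The complexity of partial derivatives,
\emph{Theoret. Comput. Sci.} 22 (1983), 317--330.

\bibitem{BenOr83} M. Ben-Or, Lower bounds for algebraic computation trees,
\emph{Proc. 15th ACM STOC} (1983), 80--86.

\bibitem{BenOr94} M. Ben-Or, Algebraic computation trees in characteristic $p>0$,
\emph{Proc. 35th IEEE FOCS} (1994), 534--539.

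\bibitem{BM} S. Bobkov, M. Madiman, Reverse Brunn--Minkowski and reverse entropy power
inequalities for convex measures, \emph{J. Funct. Anal.} 262 (2012), 3309--3339.

\bibitem{BKL} P. B\"urgisser, M. Karpinski, T. Lickteig, On randomized semi-algebraic test
complexity, \emph{J. Complexity} 9 (1993), 231--251.

\bibitem{CGFS} F. Chung, R. Graham, P. Frankl, J. Shearer, Some intersection theorems for
ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{DP} A. Dimca, S. Papadima, Hypersurface complements, Milnor fibers and higher
homotopy groups of arrangements, \emph{Ann. of Math.} 158 (2003), 473--507.

\bibitem{DL} D. Dobkin, R. Lipton, A lower bound of $\frac12n^2$ on linear search programs
for the knapsack problem, \emph{J. Comput. System Sci.} 16 (1978), 413--417.

\bibitem{FMZ} M. Fradelizi, M. Madiman, A. Zvavitch, Sumset estimates in convex geometry,
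\emph{Int. Math. Res. Not.} (2024).

\bibitem{GV17} A. Gabrielov, N. Vorobjov, On topological lower bounds for algebraic
computation trees, \emph{Found. Comput. Math.} 17 (2017), 61--72.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{G99a} D. Grigoriev, Randomized complexity lower bound for arrangements and
polyhedra, \emph{Discrete Comput. Geom.} 21 (1999), 329--344.

\bibitem{G99b} D. Grigoriev, Complexity lower bounds for randomized computation trees over
zero characteristic fields, \emph{Comput. Complexity} 8 (1999), 316--329.

\bibitem{GK} D. Grigoriev, M. Karpinski, Randomized $\Omega(n^2)$ lower bound for knapsack,
\emph{Proc. 29th ACM STOC} (1997), 76--85.

\bibitem{GKMS} D. Grigoriev, M. Karpinski, F. Meyer auf der Heide, R. Smolensky, A lower
bound for randomized algebraic decision trees, \emph{Comput. Complexity} 6 (1996/97),
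357--375.

\bibitem{HL} H. Hamm, L\^e D.~T., Un th\'eor\`eme de Zariski du type de Lefschetz,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 317--355.

\bibitem{Heintz} J. Heintz, Definability and fast quantifier elimination in algebraically
closed fields, \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.

\bibitem{JL} C. Jiang, Z. Li, Algebraic reverse Khovanskii--Teissier inequality via
Okounkov bodies, \emph{Math. Z.} 305 (2023); arXiv:2112.02847.

\bibitem{Karpinski} M. Karpinski, Randomized complexity of linear arrangements and
polyhedra, \emph{Proc. FCT 1999}, Lecture Notes in Comput. Sci. 1684, 1--12.

\bibitem{KK} K. Kaveh, A. Khovanskii, Mixed volume and an extension of intersection theory
of divisors, \emph{Mosc. Math. J.} 10 (2010), 343--375.

\bibitem{LX} B. Lehmann, J. Xiao, Correspondences between convex geometry and complex
geometry, \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

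\bibitem{MadH} F. Meyer auf der Heide, Simulating probabilistic by deterministic algebraic
computation trees, \emph{Theoret. Comput. Sci.} 41 (1985), 325--330.

\bibitem{Strassen} V. Strassen, Die Berechnungskomplexit\"at von elementarsymmetrischen
Funktionen und von Interpolationskoeffizienten, \emph{Numer. Math.} 20 (1973), 238--251.

\bibitem{Thom} R. Thom, Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles, in
\emph{Differential and Combinatorial Topology}, Princeton Univ. Press, 1965, 255--265.

\bibitem{Yao} A. Yao, Decision tree complexity and Betti numbers,
\emph{J. Comput. System Sci.} 55 (1997), 36--43.

\end{thebibliography}
\end{document}
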